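\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Loc}{\mathbf{Loc}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Prin}{\mathrm{Prin}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Can}{\mathsf{C}}

\begin{document}

\title{Proper localic groupoids and the toposes they represent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is proved that every proper localic groupoid is Morita equivalent to an open one. This is a localic counterpart of Artin's theorem on flat and smooth atlases, and it extends to every groupoid with an invariant triquotient assignment. The converse fails, and the Grothendieck toposes that can be represented by proper groupoids are determined: they are exactly the toposes that are localic over a spectral topos. Each of them is represented by a groupoid that is both open and proper.
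\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to settle how principal bundles for proper localic groupoids are related to principal bundles for open ones. A localic groupoid is called \emph{open} or \emph{proper} when its domain map is; no separation condition is imposed. Townsend \cite{T14} describes both kinds of bundle as Frobenius adjunctions and shows that both classify geometric morphisms. He observes that the two theories are formally order dual, and asks whether the proper theory is comparable in depth to the open one. The reach of the open theory is known from Joyal and Tierney \cite{JT84}: every Grothendieck topos is the topos $B\GG$ of equivariant sheaves for an open groupoid $\GG$. We prove two theorems that locate the proper theory.

The first is that the proper theory is contained in the open theory. For every proper groupoid $\GG$ there is an open groupoid $\HH$ such that principal $\GG$-bundles and principal $\HH$-bundles form equivalent stacks on the category of locales (Theorem \ref{artin}). For \'etale complete $\GG$ this can be deduced from \cite{JT84}. In general the topos $B\GG$ does not determine the bundles, and we construct $\HH$ directly. The construction applies whenever $\GG$ has an invariant triquotient assignment, a kind of Haar system with values in truth values.

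The second is the proper counterpart of the Joyal--Tierney theorem. Following Barwick, Glasman and Haine \cite{BGH}, call a coherent topos \emph{spectral} if every endomorphism of each of its points is invertible; the \'etale topos of a quasi-compact quasi-separated scheme is an example. Then a Grothendieck topos is of the form $B\GG$ for a proper $\GG$ if and only if it is localic over a spectral topos (Theorem \ref{properJT}). In particular a coherent topos has such a representation if and only if it is spectral. So the containment is strict, and the toposes that the proper theory describes are built from those of the stratified Galois theory of \cite{BGH}.

The plan of the first proof comes from algebraic geometry, where Artin \cite{A74} replaces a flat atlas by a smooth one using a moduli space of finite multivalued sections. Here closed sublocales of Cantor space take the place of finite schemes. The main step is a pointfree relative of Michael's theorem \cite{Mi77} that a triquotient map from a complete space onto a paracompact space restricts to a perfect surjection. The closest localic result is the Alexandroff--Hausdorff theorem of Manuell and Wrigley \cite{MW26}, by which a compact Hausdorff locale becomes a subquotient of Cantor space after a change of base; see also Henry and Townsend \cite{HT23}. We have to treat fibres that are neither Hausdorff nor locally compact. The closest results to the second theorem concern separated toposes. Moerdijk and Vermeulen \cite{MV00} characterise the toposes of actions of compact localic groups, and Henry \cite{He15} characterises the toposes generated by cardinal finite objects.

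In the next section we collect what is needed about principal bundles and triquotient maps. In the third section we show that the large multivalued sections of a triquotient map form a locale that is open and surjective over the base. The fourth section uses this to prove the first theorem. The fifth section, which is independent of the third and fourth, proves the second theorem and gives examples.

We work over a classical base topos $\Set$ with the axiom of choice. Background on locales and toposes is in Part C of \cite{J02}.

\section{Principal bundles and triquotient assignments}

The frame of opens of a locale $X$ is written $\OO X$. For a locale map $f$ the right adjoint of $f^*$ is $f_*$ and the left adjoint, when $f$ is open, is $f_!$. Recall that $f$ is \emph{proper} if $f_*$ preserves directed joins and $f_*(U\vee f^*V)=f_*U\vee V$. Open maps and proper maps are stable under pullback, and $f_!$ and $f_*$ respectively then satisfy the Beck--Chevalley condition. Open surjections and proper surjections are effective descent morphisms (\cite{JT84}, \cite{V94}).

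A \emph{triquotient assignment} on $p:P\to T$, or just an \emph{assignment}, is a map $t:\OO P\to\OO T$ that preserves directed joins and satisfies
\[
t(U\wedge p^*V)=t(U)\wedge V,\qquad t(U\vee p^*V)=t(U)\vee V.
\]
It follows that $tp^*$ is the identity. A map that has an assignment is a \emph{triquotient surjection}. For example $p_!$ is an assignment on an open surjection and $p_*$ is an assignment on a proper surjection. Assignments compose, and if $s$ is an assignment on a composite $pr$ then $sr^*$ is an assignment on $p$.

Given $g:T'\to T$, write $p':P'\to T'$ and $g':P'\to P$ for the projections from the pullback. Every assignment $t$ on $p$ has a \emph{pullback}: an assignment $t'$ on $p'$ such that $t'g'^*=g^*t$ (\cite{P97}, \cite{T10}). The following lemma shows in particular that $t'$ is unique.

\begin{lemma}\label{compare}
If $s_1$ and $s_2$ are assignments on $p'$ and $s_1g'^*\le s_2g'^*$, then $s_1\le s_2$.
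\end{lemma}

\begin{proof}
Any assignment $s$ on $p'$ satisfies
\[
s(A\vee(U\wedge p'^*V))=s(A)\vee(s(A\vee U)\wedge V),
\]
because the two sides have the same meet with $V$ and the same join with $V$. By induction on $n$, it follows that $s_1\le s_2$ on all opens of the form $g'^*U_0\vee\bigvee_{i=1}^n(g'^*U_i\wedge p'^*V_i)$. Every open of $P'$ is a directed join of these.
\end{proof}

Let $\GG$ be a localic groupoid with domain and codomain maps $d_0,d_1:G_1\to G_0$. As in \cite{T14}, a \emph{principal $\GG$-bundle over $T$} is a $\GG$-object $P$, with structure map $a:P\to G_0$, together with an invariant effective descent morphism $p:P\to T$ such that $G_1\times_{G_0}P\to P\times_TP$ is an isomorphism. For `elements' $u,v$ of the same fibre, $\psi(u,v)$ denotes the unique arrow carrying $v$ to $u$. The \emph{unit bundle} is $d_0:G_1\to G_0$, with $\GG$ acting by composition. A section $\sigma$ of $p$ amounts to a map $x=a\sigma:T\to G_0$ together with an isomorphism of bundles $x^*G_1\cong P$.

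By a \emph{stack} we mean a stack on $\Loc$ for which the covers are the effective descent morphisms. We use two facts, for which see Section 3 and Proposition 4.2 of \cite{HT23}; the approach goes back to Bunge \cite{B90}.

\begin{enumerate}
\item[(S1)] Principal $\GG$-bundles form a stack of groupoids $\Prin_\GG$. Open maps, proper maps and local homeomorphisms descend along effective descent morphisms. In particular $p:P\to T$ is open (proper) if $\GG$ is open (proper).
\item[(S2)] Let $M$ be a stack of groupoids and $B$ an object of $M(H_0)$. Suppose that for every object of every $M(T)$ the fibre product $T\times_MH_0$ is a locale and its projection to $T$ is an effective descent morphism. Then $H_0\times_MH_0\rightrightarrows H_0$ is a localic groupoid $\HH$, and $M\simeq\Prin_\HH$ with $B$ corresponding to the unit bundle.
\end{enumerate}

Two localic groupoids are \emph{Morita equivalent} if their stacks of principal bundles are equivalent. Since every principal bundle acquires a section over a cover, a $\GG$-object is the same as a morphism of stacks from $\Prin_\GG$ to $T\mapsto\Loc/T$. So a Morita equivalence gives an equivalence $[\GG,\Loc]\simeq[\HH,\Loc]$ between the categories of actions, and this preserves trivial actions. By (S1) it restricts to $B\GG\simeq B\HH$.

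\begin{definition}
An \emph{invariant assignment} on $\GG$ is an assignment on $d_0:G_1\to G_0$ with the following property. For every $g:T\to G_1$ the isomorphism of bundles $(d_1g)^*G_1\cong(d_0g)^*G_1$, given by precomposition with $g$, identifies the two pullbacks of the assignment.
\end{definition}

The map $d_0$ is split, and so is surjective. If $\GG$ is proper then $(d_0)_*$ is an invariant assignment, because its pullbacks are again right adjoints and so are respected by every isomorphism. In the same way $(d_0)_!$ is invariant if $\GG$ is open.

\begin{lemma}\label{family}
$\GG$ has an invariant assignment if and only if one can choose an assignment $t_P$ on every principal $\GG$-bundle $P\to T$, compatibly with pullbacks and isomorphisms of bundles.
\end{lemma}

\begin{proof}
Given such a choice, the assignment on the unit bundle is invariant.

Conversely, suppose an invariant assignment is given and let $p:P\to T$ be a principal bundle. The diagonal identifies $\pi_2:P\times_TP\to P$ with $a^*G_1$, and so gives it an assignment $\tau$. Pull this identification back along the two projections $P\times_TP\to P$. We obtain two trivialisations of the same bundle, which differ by $\psi$. By invariance the two pullbacks of $\tau$ agree. Hence for $U\in\OO P$ the open $\tau(\pi_1^*U)$ has the same inverse image under both projections. As $p$ is the coequalizer of its kernel pair there is a unique open $t_P(U)$ of $T$ with
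\[
p^*t_P(U)=\tau(\pi_1^*U).
\]
Since $p^*$ is an injective frame homomorphism, $t_P$ inherits the axioms for an assignment from $\tau$. The construction of $\tau$ is compatible with pullbacks and isomorphisms, and by the displayed formula so is that of $t_P$.
\end{proof}

\section{Multivalued sections of a triquotient map}

Let $\Can$ be the Cantor locale and, for a finite binary word $w$, let $\Can_w$ be the clopen of sequences extending $w$. For an open $O$ of $X\times\Can$, let $O_w$ be the largest open of $X$ with $O_w\times\Can_w\le O$. Then $O=\bigvee_wO_w\times\Can_w$. Since $\Can_w$ is compact, $O\mapsto O_w$ commutes with inverse image along maps $X'\to X$.

Throughout this section $t$ is an assignment on $p:P\to T$.

\begin{definition}
A \emph{Cantor section} of $p$ over $g:T'\to T$ is a closed sublocale $K$ of $T'\times\Can$ together with a map $\varphi:K\to P$ such that $p\varphi=gk$, where $k:K\to T'$ is the projection. It is \emph{large} if
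\[
k_*\varphi^*U\le g^*t(U)\quad\text{for all }U\in\OO P.
\]
\end{definition}

When $p$ is proper and $t=p_*$, largeness says, informally, that the only open of a fibre containing the image of $\varphi$ is the whole fibre.

The map $k$ is proper, so by Beck--Chevalley largeness is stable under pullback. For a large section the case $U=0$ gives $k_*0=0$; hence $k_*k^*V=V$, and $k$ is a proper surjection. It follows from Lemma \ref{compare} that $(K,\varphi)$ is large for $t$ if and only if the corresponding section $(K,\varphi')$ of $p':P'\to T'$ is large for $t'$, since $k_*\varphi'^*$ is an assignment on $p'$ when $k$ is surjective.

Closed sublocales of $T'\times\Can$ are classified by the exponential $D=\mathbb{S}^{\Can}$, where $\mathbb{S}$ is the Sierpi\'nski locale. The universal one, $\mathbf{K}\to D$, is compact Hausdorff as a locale in $Sh(D)$. So it is exponentiable over $D$ \cite{Hy81}, as are its pullbacks and its finite fibre powers. Therefore Cantor sections of $p$ are classified by the exponential $(D\times P)^{\mathbf{K}\times T}$, formed over $D\times T$. Imposing the inequalities of the definition on the universal section gives a sublocale
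\[
y:Y(P,t)\to T
\]
that classifies large Cantor sections. By the previous paragraph $T'\times_TY(P,t)\cong Y(P',t')$.

\begin{proposition}\label{key}
The map $y:Y(P,t)\to T$ is an open surjection.
\end{proposition}

\begin{proof}
For a Cantor section $(K,\varphi)$ over $g:T'\to T$, let $\Phi(U)$ be the largest open of $T'\times\Can$ that restricts to $\varphi^*U$ on $K$. Thus $\Phi(0)$ is the complement of $K$. In this way large Cantor sections correspond to maps $\Phi:\OO P\to\OO(T'\times\Can)$ such that

\begin{enumerate}
\item[(a)] $\Phi$ preserves finite meets,
\item[(b)] $\Phi$ preserves non-empty joins,
\item[(c)] $\Phi(p^*W)=\Phi(0)\vee(g^*W\times\Can)$ for all $W\in\OO T$; and,
\item[(d)] $\Phi(U)_\emptyset\le g^*t(U)$ for all $U\in\OO P$, where $\emptyset$ is the empty word.
\end{enumerate}

Write $Y=Y(P,t)$, and put $\langle w,U\rangle=\Phi(U)_w\in\OO Y$ for the universal $\Phi$. By (c) and (d), $\langle\emptyset,p^*W\rangle=y^*W$.

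\medskip
\emph{Step 1: a basis for $Y$.} Let $e:Y\to Y_0$ be the surjection corresponding to the subframe generated by the $\langle w,U\rangle$. Then $y$ factors through $e$. The map $e\times\Can$ is a surjection, because an open $O$ of $Y_0\times\Can$ is determined by the $O_w$. Each $\Phi(U)=\bigvee_w\langle w,U\rangle\times\Can_w$ is the inverse image of an open of $Y_0\times\Can$, and these opens again satisfy (a)--(d). They are classified by a map $r:Y_0\to Y$ with $re=Id_Y$. So $e$ is an isomorphism, and the $\langle w,U\rangle$ generate $\OO Y$.

An \emph{array} of depth $n$ is a family $c=(c_w)$ of opens of $P$ indexed by the words of length $n$. Put
\[
[c]=\bigwedge_w\langle w,c_w\rangle,\qquad t(c)=t\Big(\bigvee_wc_w\Big).
\]
For $W\in\OO T$ let $c|W$ be the array $(c_w\wedge p^*W)$. We have $\langle w,U\rangle=\langle w0,U\rangle\wedge\langle w1,U\rangle$, and $\langle w,-\rangle$ preserves finite meets. So every finite meet of generators is of the form $[c]$, and the $[c]$ are a basis. Moreover
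\begin{equation}\label{arrays}
[c]\le y^*t(c),\qquad [c|W]=[c]\wedge y^*W,\qquad t(c|W)=t(c)\wedge W,
\end{equation}
where the first follows from $[c]\le\langle\emptyset,\bigvee_wc_w\rangle$ and (d).

\medskip
\emph{Step 2: if $t(c)\ne0$ then $[c]\ne0$.} Let $\mathbb{P}$ be the set of arrays $c$ with $t(c)\ne0$. Put $d\le c$ if $d$ is at least as deep as $c$ and $d_v\le c_w$ whenever $v$ extends $w$. This implies $t(d)\le t(c)$.

Let $Z$ be the locale whose frame is the double negation quotient of the frame of down-sets of $\mathbb{P}$, and let $\hat c$ be the image of the down-set generated by $c$. The $\hat c$ are non-zero, they form a basis, and $\hat c\wedge\hat d=\bigvee\{\hat e\mid e\le c,d\}$. To prove $\hat c\le b$ in $\OO Z$ it is enough to find, for each $d\le c$ in $\mathbb{P}$, some $e\le d$ in $\mathbb{P}$ with $\hat e\le b$. The same principle applies to inequalities $\hat c\times\Can_w\le O$, since these say that $\hat c\le O_w$. Define
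\[
z^*W=\bigvee\{\hat c\mid t(c)\le W\},\qquad
\Psi(U)=\bigvee\{\hat c\times\Can_w\mid c_w\le U\}.
\]
Clearly $z^*$ preserves finite meets. If $t(c)\le\bigvee_iW_i$ and $d\le c$, then $t(d)\wedge W_i\ne0$ for some $i$, and $e=d|W_i$ has $\hat e\le z^*W_i$. So $z^*$ preserves joins and defines a map $z:Z\to T$. We check that $\Psi$ satisfies (a)--(d) over $z$.

(a) Certainly $\Psi(1)=1$. The meet of $\hat c\times\Can_w$ and $\hat d\times\Can_v$ is the join of the $\hat e\times\Can_u$, where $e\le c,d$ and $u$ is an index of $e$ extending both $w$ and $v$. For these $e_u\le c_w\wedge d_v$.

(b) Suppose $c_w\le\bigvee_{i\in I}U_i$ with $I$ non-empty, and let $d\le c$. For a finite non-empty $J\subseteq I$, form $d^J$ from $d$ by replacing $d_v$ with $d_v\wedge\bigvee_{i\in J}U_i$ whenever $v$ extends $w$. Since $t$ preserves directed joins, $t(d^J)\ne0$ for some $J$. Choose $m$ and a surjection $u\mapsto i(u)$ from the words of length $m$ onto $J$, and put
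\[
e_{vu}=\begin{cases}d_v\wedge U_{i(u)}&\text{if $v$ extends $w$,}\\ d_v&\text{otherwise.}\end{cases}
\]
Then $t(e)=t(d^J)\ne0$, $e\le d$ and $\hat e\times\Can_w\le\bigvee_i\Psi(U_i)$.

(c) If $t(c)\le W$ and $d\le c$, then $e=d|W$ lies in $\mathbb{P}$ and $\hat e\times\Can\le\Psi(p^*W)$. So $z^*W\times\Can\le\Psi(p^*W)$. For the other inequality suppose $c_w\le p^*W$ and $d\le c$. If $t(d)\wedge W\ne0$, then $e=d|W$ lies in $\mathbb{P}$ and $\hat e\le z^*W$. If $t(d)\wedge W=0$, then $e=d|t(d)$ lies in $\mathbb{P}$ and $e_v=0$ for every $v$ extending $w$; so $\hat e\times\Can_w\le\Psi(0)$.

(d) By compactness of $\Can$, the open $\Psi(U)_\emptyset$ is the join of the finite meets $\hat c^1\wedge\dots\wedge\hat c^n$ for which there are words $w_i$ with $c^i_{w_i}\le U$ and $\bigvee_i\Can_{w_i}=\Can$. If $e\le c^1,\dots,c^n$, then every index of $e$ extends some $w_i$, so every entry of $e$ is below $U$. Thus $t(e)\le t(U)$ and $\hat e\le z^*t(U)$.

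Therefore $\Psi$ is classified by a map $Z\to Y$. For $c\in\mathbb{P}$ the inverse image of $[c]$ is $\bigwedge_w\Psi(c_w)_w\ge\hat c\ne0$.

\medskip
\emph{Step 3: openness.} Suppose $[c]\le y^*W$, and let $T'$ be the closed complement of $W$. Restricting $c$ to $P'$ gives an array $c'$ with $[c']=0$ in $Y(P',t')$. By Step 2, applied to $t'$, we have $t'(c')=0$. But $t'(c')$ is the restriction of $t(c)$ to $T'$, and so $t(c)\le W$. With (\ref{arrays}) this proves
\[
[c]\le y^*W\iff t(c)\le W.
\]
Hence $y^*$ has the left adjoint $y_!O=\bigvee\{t(c)\mid[c]\le O\}$, and $y_![c]=t(c)$. Frobenius reciprocity holds on the basis by (\ref{arrays}), and so holds everywhere. Finally $y_!1=t(1)=1$, so $y$ is surjective.
\end{proof}

As a by-product, open surjections and proper surjections account for all triquotient surjections.

\begin{corollary}
A locale map $p:P\to T$ is a triquotient surjection if and only if there are an open surjection $Y\to T$ and a proper surjection $K\to Y$ whose composite factors through $p$. One can take $K$ closed in $Y\times\Can$.
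\end{corollary}

\begin{proof}
In one direction take the universal large Cantor section. In the other, the composite has an assignment and therefore so does $p$.
\end{proof}

\section{From proper groupoids to open groupoids}

A principal bundle equipped with a Cantor section that covers the base has no automorphisms. The next lemma shows that such pairs are classified by a locale, and this will provide the objects of the open groupoid.

\begin{lemma}\label{cocycles}
Let $\GG$ be any localic groupoid. For a locale $T$, consider the groupoid of triples $(P,K,\varphi)$, where $P$ is a principal $\GG$-bundle over $T$ and $(K,\varphi)$ is a Cantor section of $P$ over $Id_T$ with $K\to T$ surjective. Morphisms are isomorphisms of bundles that preserve $(K,\varphi)$. There is a locale $N$ such that this groupoid is equivalent to the set $\Loc(T,N)$, naturally in $T$.
\end{lemma}

\begin{proof}
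Fix $K$. The projection $k:K\to T$ is a proper surjection, so by (S1) a bundle $P$ over $T$ is the same as a bundle $k^*P$ over $K$ with descent data. The map $\varphi$ is a section of $k^*P$, and so is the same as a map $F_0:K\to G_0$ with an isomorphism $k^*P\cong F_0^*G_1$. Descent data on $F_0^*G_1$ is a map $F_1:K\times_TK\to G_1$ making $F=(F_0,F_1)$ an internal functor from the kernel pair of $k$ to $\GG$; explicitly, $F_1(u,v)=\psi(\varphi u,\varphi v)$. So the groupoid of triples is equivalent to the set of pairs $(K,F)$.

Closed sublocales $K$ with $k$ surjective are classified by the closed sublocale $D_0$ of $D$ on which $k_*0=0$. Let $\mathbf{K}_0$ be the restriction of $\mathbf{K}$ to $D_0$. The maps $F_0$ and $F_1$ are classified by the exponentials of $D_0\times G_0$ by $\mathbf{K}_0$ and of $D_0\times G_1$ by the fibre square of $\mathbf{K}_0$. The axioms for a functor are finitely many equations between maps defined on the first three fibre powers of $K$. Those powers of $\mathbf{K}_0$ are exponentiable, so the axioms are imposed by equalizers. The resulting locale is $N$.
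\end{proof}

We can now prove the first main result.

\begin{theorem}\label{artin}
For a localic groupoid $\GG$ the following are equivalent:

\begin{enumerate}
\item $\GG$ has an invariant assignment,
\item there are an open localic groupoid $\HH$ and an equivalence $\Prin_\GG\simeq\Prin_\HH$ under which the unit $\HH$-bundle corresponds to a $\GG$-bundle $B\to H_0$ that is a triquotient surjection.
\end{enumerate}

In particular every proper localic groupoid is Morita equivalent to an open localic groupoid.
\end{theorem}

\begin{proof}
(1) implies (2). Put $M=\Prin_\GG$ and choose assignments $t_P$ by Lemma \ref{family}. Let $H_0$ be the sublocale of $N$ obtained by imposing largeness on the universal triple, and let $B$ be the restriction of the universal bundle to $H_0$. The $t_P$ are compatible with pullback, and largeness can be tested before or after pulling back the bundle. So $H_0$ classifies the triples $(P,K,\varphi)$ in which $(K,\varphi)$ is large for $t_P$.

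Let $P$ be a principal bundle over $T$. A map $T'\to T\times_MH_0$ consists of maps $g:T'\to T$ and $h:T'\to H_0$ and an isomorphism $g^*P\cong h^*B$. By Lemma \ref{cocycles}, and because isomorphisms of bundles respect the assignments, this is the same as a map $g$ together with a large Cantor section of $g^*P$. Thus
\[
T\times_MH_0\cong Y(P,t_P).
\]
By Proposition \ref{key} the projection to $T$ is an open surjection. So (S2) gives $M\simeq\Prin_\HH$, where $H_1=H_0\times_MH_0$. The case $P=B$ shows that $\HH$ is open, and $B\to H_0$ has the assignment $t_B$.

(2) implies (1). Fix an assignment $s$ on $B\to H_0$. Given a $\GG$-bundle $P$ over $T$, let $q:Q\to T$ be the corresponding $\HH$-bundle, with structure map $b:Q\to H_0$. By (S1), $q$ is an open surjection. The canonical trivialisation of $q^*Q$ gives an isomorphism $Q\times_TP\cong b^*B$, and so $s$ pulls back to an assignment $s'$ on $Q\times_TP\to Q$. Then $t_P=q_!s'\pi_2^*$ is an assignment on $P\to T$. It is compatible with isomorphisms and, by Beck--Chevalley, with pullbacks. So Lemma \ref{family} applies.

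The last statement follows because $(d_0)_*$ is an invariant assignment on a proper groupoid.
\end{proof}

For proper $\GG$ the Morita equivalence is given by the bibundle $G_0\leftarrow B\to H_0$, where $B\cong G_0\times_MH_0$. Its left leg is an open surjection and its right leg is a proper surjection.

Write $\GG^*:\Loc\to[\GG,\Loc]$ for the trivial action functor and $\Sigma_\GG$ for its left adjoint.

\begin{corollary}
If $\GG$ has an invariant assignment, then $[\GG,\Loc]\simeq[\HH,\Loc]$ over $\Loc$ for some open groupoid $\HH$. Consequently $\Sigma_\GG\dashv\GG^*$ is stably Frobenius, and principal $\GG$-bundles over $X$ correspond to stably Frobenius adjunctions $\Loc/X\rightleftarrows[\GG,\Loc]$ over $\Loc$.
\end{corollary}

\begin{proof}
The equivalence comes from the Morita equivalence. For open groupoids the adjunction is stably Frobenius (Proposition 5.2 and Remark 5.3 of \cite{T14}). This is the hypothesis of Theorem 4.1 of \cite{T14}, whose conclusion is the correspondence stated.
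\end{proof}

Some hypothesis on $\GG$ is needed. Section 5 of \cite{T14} exhibits a groupoid for which $\Sigma_\GG\dashv\GG^*$ fails Frobenius reciprocity, and such a groupoid is not Morita equivalent to an open one.

\begin{example}
Let the circle group act on the closed unit disc by rotation, and restrict the action groupoid to the radius $[0,1]$. The restriction $\GG$ is a bundle of groups, with the circle over $0$ and the trivial group elsewhere. It is proper and not open. It is Morita equivalent to the action groupoid, which is open, because $S^1\times[0,1]$ maps onto the disc by a proper surjection. Here $B\GG\simeq Sh([0,1])$, since the circle is connected. So the open groupoid could not have been found from the topos.
\end{example}

\section{The toposes represented by proper groupoids}

A geometric morphism $f:\mathcal{F}\to\EE$ is \emph{proper} if $f_*\Omega$ is a compact frame in $\EE$, and \emph{open} if $f^*$ preserves universal quantification. Proper morphisms and open surjections are stable under pullback (C3.1 and C3.2 of \cite{J02}). By a \emph{cover} of $\EE$ we now mean a surjection $Sh(X)\to\EE$ with $X$ a locale.

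If $\GG$ is proper then $Sh(G_0)\to B\GG$ is a proper cover (C5.3.6 of \cite{J02}). Conversely, pulling an open or proper cover of $\EE$ back against itself gives an \'etale complete localic groupoid $\GG$, and $\EE\simeq B\GG$ by descent (C5.1 of \cite{J02}). This groupoid is open if the cover is open and proper if the cover is proper. So our task is to determine which toposes have proper covers.

An \emph{EI-category} is a category in which every endomorphism is invertible. For an object $c$ of a finite EI-category $\CC$, let $r(c)$ be the number of objects that have an arrow to $c$. If $h:c\to c'$ is not invertible then there is no arrow $c'\to c$, and so $r(c)<r(c')$.

It follows that every flat functor $\CC^{op}\to\Set$ is representable. Indeed, choose an element lying over an object for which $r$ is as large as possible. Every arrow out of this element is invertible, so it is terminal in the filtered category of elements. Thus the category of points of $[\CC,\Set]$ is equivalent to $\CC$.

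\begin{definition}
An object of a topos $\EE$ is \emph{layered} if it is isomorphic to $g^*A$, where $\CC$ is a finite EI-category, $g:\EE\to[\CC,\Set]$ is a geometric morphism and $A$ is a functor from $\CC$ to finite sets.
\end{definition}

We first show how a proper cover gives rise to finite EI-categories.

\begin{proposition}\label{necessary}
If $\EE$ has a proper cover then it is generated by layered objects.
\end{proposition}

\begin{proof}
Let $f:Sh(X)\to\EE$ be the cover and put $L=f_*\Omega$. We argue in the internal logic of $\EE$. The frame $L$ is compact, and $0\ne1$ in $L$ because $f$ is surjective. Write $\|e\|$ for the image of a truth value $e$ under the frame homomorphism $\Omega\to L$. For $u\in L$ the element $u\vee\|e\|$ is the join of the directed set $\{u\}\cup\{1\mid e\}$. So by compactness
\begin{equation}\label{split}
u\vee\|e\|=1\quad\text{implies}\quad(u=1\text{ or }e).
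\end{equation}

Let $F$ be an object of $\EE$. As $Sh(X)$ is localic, $f^*F$ is the union of a non-empty set of subobjects $S_j$ $(j\in J)$, each of which is subterminal. Their characteristic maps transpose to maps $s_j:F\to L$, and
\[
\bigvee_js_j(y)=1,\qquad s_j(y)\wedge s_j(y')\le\|y=y'\|.
\]
By compactness $F$ is the union of the subobjects
\[
F_I=\Big\{y\in F\ \Big|\ \bigvee_{j\in I}s_j(y)=1\Big\}
\]
for $I\subseteq J$ finite and non-empty. We fix $I$ and show that $F_I$ is layered.

A \emph{pattern} is a pair $(M,Q)$, where $M$ is an ordinary finite set and $Q$ is a set of relations $q\subseteq I\times M$, each of which projects onto $M$. For a function $\theta:M\to M'$ write $\theta q$ for the image of $q$ in $I\times M'$. A morphism $(M,Q)\to(M',Q')$ is a function $\theta$ such that every $q'\in Q'$ contains $\theta q$ for some $q\in Q$.

A pattern is \emph{functional} if $Q$ is non-empty and each of its members is the graph of a partial function from $I$ to $M$. In that case $|M|\le|I|$, so a skeleton $\CC$ of the category of functional patterns is finite. It is an EI-category. To see this let $\theta$ be an endomorphism of a functional pattern $(M,Q)$, choose $q'\in Q$ of least size, and find $q\in Q$ with $\theta q\subseteq q'$. Since $|\theta q|=|q|\ge|q'|$ we have $\theta q=q'$, and so $\theta$ is onto. Thus $\theta$ is a permutation, and one of its powers is its inverse.

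For any pattern define
\[
H(M,Q)=\Big\{y\in F^M\ \Big|\ \bigvee_{q\in Q}\ \bigwedge_{(j,m)\in q}s_j(y_m)=1\Big\}.
\]
Precomposition makes $H$ a contravariant functor from patterns to $\EE$. It has the following properties.

\begin{enumerate}
\item[(i)] $H(\emptyset,\{\emptyset\})=1$.
\item[(ii)] $H(M,Q)\times H(M',Q')=H(M\sqcup M',\{q\sqcup q'\mid q\in Q,\ q'\in Q'\})$, and the projections are induced by the inclusions of $M$ and $M'$.
\item[(iii)] If $\theta:M\to M'$ is onto, then $H(\theta)$ identifies $H(M',\theta Q)$ with the subobject of $H(M,Q)$ consisting of the tuples that factor through $\theta$.
\item[(iv)] For any pattern $(M,Q)$ the maps $H(\theta)$, as $\theta$ ranges over the morphisms from $(M,Q)$ to functional patterns, are jointly epimorphic.
\end{enumerate}

Here (i) and (iii) are immediate, and (ii) is distributivity in $L$. We prove (iv) by induction on $|M|+|Q|$. If $Q$ is empty then $H(M,Q)=0$, since $0\ne1$. If the pattern is functional there is nothing to prove. Otherwise some $q\in Q$ contains $(j,m)$ and $(j,m')$ with $m\ne m'$. The meet indexed by $q$ is then below $\|y_m=y_{m'}\|$. By (\ref{split}), every $y\in H(M,Q)$ either lies in $H(M,Q\setminus\{q\})$ or satisfies $y_m=y_{m'}$. So $H(M,Q)$ is covered by $H(M,Q\setminus\{q\})$ and $H(M',\theta Q)$, where $\theta:M\to M'$ identifies $m$ with $m'$. Both inclusions are induced by morphisms to smaller patterns, and the induction hypothesis applies.

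Combine (iv) with (i), with (ii), and with (iii) for $\theta$ the coequalizer of the functions underlying a parallel pair of morphisms. This gives the three conditions for $H:\CC^{op}\to\EE$ to be flat. By Diaconescu's theorem there is a geometric morphism $g:\EE\to[\CC,\Set]$ with $g^*\CC(c,-)\cong H(c)$, and so each $H(c)$ is layered. Finally $F_I=H(M,Q)$, where $M=\{*\}$ and $Q$ consists of the singletons $\{(j,*)\}$ for $j\in I$.
\end{proof}

For the converse we begin with the toposes $[\CC,\Set]$ themselves. The cover used is a finite version of Joyal and Tierney's cover by enumerations. Their requirement that every element has infinitely many names is replaced by a finite number of names that grows along non-invertible arrows.

\begin{lemma}\label{finite}
If $\CC$ is a finite EI-category then $[\CC,\Set]$ has a cover that is both open and proper.
\end{lemma}

\begin{proof}
Let $A(c)$ be the set of arrows with codomain $c$; this is a functor by composition. Choose $n\ge1$ with $|A(c)|\le n$ for all $c$, and put $\nu(c)=n^{r(c)}$. Then $n\nu(c)\le\nu(c')$ whenever there is a non-invertible arrow $c\to c'$. Let $\Lambda$ be a finite set with $|\Lambda|\ge n\nu(c)$ for all $c$.

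Define a finite category $\mathcal{P}$ as follows. An object is a pair $(c,\rho)$, where $\rho$ is a partial function from $\Lambda$ to $A(c)$ all of whose fibres have exactly $\nu(c)$ elements. An arrow $(c,\rho)\to(c',\rho')$ is an arrow $h:c\to c'$ such that $\rho'$ extends $A(h)\rho$. If $\rho(\lambda)=Id_c$ then $h=\rho'(\lambda)$. So $\mathcal{P}$ is a preorder, and $[\mathcal{P},\Set]$ is localic. The projection $\pi:\mathcal{P}\to\CC$ is surjective on objects and so induces a cover $\pi:[\mathcal{P},\Set]\to[\CC,\Set]$.

We claim that every $h:c\to c'$ lifts to $\mathcal{P}$ with any prescribed domain over $c$, and also with any prescribed codomain over $c'$. This is clear if $h$ is invertible, so suppose it is not. Given $\rho$, the fibres of $A(h)\rho$ have at most $n\nu(c)\le\nu(c')$ elements. By the choice of $\Lambda$ they can be enlarged to size $\nu(c')$ using elements outside the domain of $\rho$. Given $\rho'$, each $y'\in A(c')$ has at most $n$ preimages in $A(c)$. We define $\rho$ by assigning to these preimages disjoint subsets of $\rho'^{-1}(y')$ of size $\nu(c)$.

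Universal quantification in a functor category is computed at an object by quantifying over all arrows out of it. So the first lifting property shows that $\pi$ is open.

For properness put $L=\pi_*\Omega$. Then $L(c)$ is the set of up-sets in the finite preorder of pairs $(x,h)$, where $x\in\mathcal{P}$ and $h:c\to\pi x$. Let $S$ be a directed subobject of $L$ at stage $c$ with join $1$. It consists of directed subsets $S(k)\subseteq L(c')$, for $k:c\to c'$, that are closed under restriction. Its join is the set of pairs $(x,hk)$ such that $(x,h)$ lies in a member of $S(k)$. Restricting along $h$, we see that for each $x$ over $c$ the pair $(x,Id_c)$ lies in a member of $S(Id_c)$. By directedness a single member $u$ contains all these pairs. By the second lifting property every pair lies above one of them, and so $u=1$. Thus $L$ is compact.
\end{proof}

\begin{proposition}\label{sufficient}
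If $\EE$ is generated by layered objects then it has a cover that is both open and proper.
\end{proposition}

\begin{proof}
Let $g_i^*A_i$ $(i\in I)$ be a generating set, with $g_i:\EE\to[\CC_i,\Set]$. Pull the cover of Lemma \ref{finite} back along $g_i$. This gives a locale $X_i$ in $\EE$ that is compact, open and positive. The product $X=\prod_iX_i$ is compact by the constructive Tychonoff theorem (\cite{JV91}, \cite{V94}). It is open and positive, because these properties are preserved by products over an index set with decidable equality (Theorem 4.2 of \cite{M23}), and the constant object on $I$ is decidable. So $f:Sh_\EE(X)\to\EE$ is an open and proper surjection.

It remains to see that $Sh_\EE(X)$ is localic over $\Set$. Since $f$ is localic, the subobjects of the objects $f^*g_i^*A_i$ generate $Sh_\EE(X)$. But $g_if$ factors through a localic topos. So $f^*g_i^*A_i$, and hence each of its subobjects, is covered by subterminal objects.
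\end{proof}

The next proposition is a one-dimensional form of part of the Hochster duality of \cite{BGH}, which presents spectral $\infty$-toposes as limits of finite stratified ones. We give a direct proof of the form that we need.

\begin{proposition}\label{spectral}
A spectral topos is generated by layered objects.
\end{proposition}

\begin{proof}
Let $\mathcal{K}$ be a small pretopos of coherent objects that presents the spectral topos $\EE$. The points of $\EE$ are the models of a first-order theory with a sort for each object of $\mathcal{K}$ and a function symbol for each arrow. The morphisms of points are the homomorphisms. Write $F_p$ for the stalk of $F$ at a point $p$. We show that every $F\in\mathcal{K}$ is covered by layered objects.

First, the sets $F_p$ are finite and of bounded size. Otherwise, by compactness, some $F_p$ is infinite. The Ehrenfeucht--Mostowski construction (Chapter 11 of \cite{Ho93}) then gives a model that is the Skolem hull of distinct indiscernibles $a_0,a_1,\dots$ of sort $F$. The shift $a_i\mapsto a_{i+1}$ extends to an elementary embedding of this model in itself. Its image omits $a_0$. For if $a_0=\tau(a_1,\dots,a_k)$ for a term $\tau$, then indiscernibility gives $a_0=\tau(a_2,\dots,a_{k+1})=a_1$. This contradicts spectrality.

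Next fix a point $p$ and put $M=F_p$. Consider the coherent subobjects $R\subseteq F^M$ for which $R_p\subseteq M^M$ contains the identity. They are closed under finite intersections, so we may choose one with $R_p$ least. We claim that every $\theta\in R_p$ extends to an endomorphism of $p$.

Take finitely many objects $A^i$ of $\mathcal{K}$, including $F$, and finitely many arrows between them. Since the stalks are finite, there is a finite limit in $\mathcal{K}$ whose stalk at any point $q$ is the set of families of functions $A^i_p\to A^i_q$ commuting with those arrows. Its image in $F^M$ contains the identity at $p$, and so contains $\theta$ at $p$. The claim now follows from compactness of the product of the finite sets $A_p^{A_p}$ for $A\in\mathcal{K}$. By spectrality every $\theta\in R_p$ is therefore a bijection.

So every point satisfies a first-order sentence of the following form, for some $m$ and some coherent $R\subseteq F^m$: `$F$ has exactly $m$ elements, $R$ is non-empty, and every tuple in $R$ has distinct entries'. By compactness finitely many relations $R^1,\dots,R^k$ suffice for all points. Let $\CC$ be a skeleton of the category of the relational structures
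\[
c_p=(F_p;R^1_p,\dots,R^k_p)
\]
and all homomorphisms between them. It is finite. An endomorphism of $c_p$ takes some enumeration of $F_p$ to another enumeration, and so is a permutation, one of whose powers is its inverse. Thus $\CC$ is an EI-category.

For $c\in\CC$ let $H(c)\subseteq F^c$ be the object of homomorphisms from $c$ to $(F;R^1,\dots,R^k)$. The stalk of the functor $H:\CC^{op}\to\EE$ at $p$ is represented by $c_p$, and so is flat. By Deligne's theorem $\EE$ has enough points. Hence $H$ is flat and each $H(c)$ is layered. The evaluation maps $H(c)\to F$ are jointly surjective on every stalk, and so cover $F$.
\end{proof}

We now assemble the second main result.

\begin{theorem}\label{properJT}
For a Grothendieck topos $\EE$ the following are equivalent:

\begin{enumerate}
\item $\EE\simeq B\GG$ for a proper localic groupoid $\GG$,
\item there is a proper surjection $Sh(X)\to\EE$ for some locale $X$,
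\item $\EE$ is generated by layered objects,
\item there is a localic geometric morphism from $\EE$ to a spectral topos; and,
\item $\EE\simeq B\GG$ for an \'etale complete localic groupoid $\GG$ that is both open and proper.
\end{enumerate}
\end{theorem}

\begin{proof}
That (1) implies (2) was recalled above, and (2) implies (3) by Proposition \ref{necessary}.

Assume (3), and let $g_i^*A_i$ be a generating set. The $g_i$ define a morphism from $\EE$ to the product of the toposes $[\CC_i,\Set]$. It is localic, because objects in the image of its inverse image functor generate $\EE$. The theory of flat functors on a finite category is coherent, so the product is a coherent topos. Its category of points is $\prod_i\CC_i$, so it is spectral. This gives (4).

Assume (4). By Propositions \ref{spectral} and \ref{sufficient} the spectral topos has an open and proper cover. The pullback of this cover to $\EE$ is an open and proper surjection. Its domain is localic over a localic topos, and so is localic. Descent now gives (5), which clearly implies (1).
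\end{proof}

By Theorem 5.4 of \cite{T14}, geometric morphisms from $Sh(X)$ to such a topos are classified by principal bundles $P\to X$ that are open and proper at the same time.

\begin{corollary}\label{coherent}
If $\EE$ is represented by a proper groupoid, then every endomorphism of a point of $\EE$ is invertible. A coherent topos is represented by a proper groupoid if and only if it is spectral.
\end{corollary}

\begin{proof}
An endomorphism of a point $p$ acts on the stalk of a layered object $g^*A$ through an endomorphism of the point $gp$ of $[\CC,\Set]$, and this is invertible. Every object is a colimit of generators and stalks preserve colimits, so the first statement follows from (3). The second follows from the first and (4).
\end{proof}

\begin{example}\label{groups}
The \'etale topos of a quasi-compact quasi-separated scheme is spectral \cite{BGH}. So it is represented by a groupoid that is open and proper. The object classifier and the Schanuel topos have points with non-invertible endomorphisms, and so have no proper representation.

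The topos of continuous actions of a topological group $G$ has a proper representation if and only if every open subgroup has finite index. For if so, it is generated by the finite quotients of $G$, which are layered. Conversely, by (3) each transitive $G$-set is a quotient of a layered object, and so is finite. In particular the discrete group $\mathbb{Z}$ is an open groupoid that is not Morita equivalent to a proper one.
\end{example}

\begin{example}
Coherence cannot be dropped from the second part of Corollary \ref{coherent}, even when there are generators whose stalks have at most two elements. Let $\mathcal{D}$ have objects $z,s_0,s_1,\dots$. Its non-identity arrows are one arrow $s_l\to s_k$ for each $l>k$ and two arrows $u_k,v_k:z\to s_k$ for each $k$. Composing either $u_l$ or $v_l$ with $s_l\to s_k$ gives $u_k$. The representable functors generate $[\mathcal{D},\Set]$ and their values have at most two elements.

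Every flat functor on $\mathcal{D}^{op}$ is representable: an element over $s_k$ with $k$ least, or over $z$ if there is no such element, is terminal. So points have no endomorphisms other than identities.

Suppose there were a proper cover. By (3), some map $g^*A\to\mathcal{D}(z,-)$ from a layered object would have $Id_z$ in its image, and so would be an epimorphism. As $\CC$ is a finite EI-category, $g$ inverts the morphism of points $s_l\to s_k$ for some $l>k$. Then $\mathcal{D}(z,s_l)\to\mathcal{D}(z,s_k)$ would be onto, but it omits $v_k$.
\end{example}

\section{Further work}

Two questions are left open.

1. Theorem \ref{properJT} shows that an \'etale complete proper groupoid can be replaced by one that is both open and proper. We do not know whether this is true of every proper groupoid; the proof of Theorem \ref{artin} gives only openness. A description of all stacks with a proper atlas, along the lines of Theorem \ref{properJT}, would have to allow compact connected groups in place of finite ones.

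2. The order dual of Theorem \ref{artin} is false, by Example \ref{groups}. So the theorem cannot be derived from self-dual axioms for locale theory such as those of \cite{T10}. It would be useful to identify a further axiom, perhaps about the Cantor locale, from which it follows. A first step would be to remove the use of excluded middle from Proposition \ref{key}.

\end{document}
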